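# Singularity confinement and the Devron property for dimer integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which singularities of the discrete flows of the Goncharov–Kenyon dimer integrable systems are confined. For arbitrary nonzero weights, exactly one of two things happens. Either the orbit becomes regular again at bounded intervals, in the past and in the future, or it lives for a finite time and ends in an unconfined singularity on both sides. This proves the Devron property for all unconfined singularities of these systems. The second case occurs precisely when the characteristic polynomial has a factor of nonzero *drift*, a number read from its Newton polygon. The lifetime is then governed by a mixed area, and we construct orbits whose regular times are known exactly. The main tool is an inverse spectral theorem valid for all spectral curves, including reducible and non-reduced ones. As applications, we obtain the same dichotomy for the explicit solution of the Schwarzian octahedron recurrence (dSKP equation) with doubly periodic data, and we prove the confinement criterion conjectured by Glick for the pentagram map.

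## 1. Introduction

The orbit of a birational map may reach a point where the map is not defined. For integrable maps, two behaviours are then observed. The first is *singularity confinement* [GRP]: a higher iterate is defined, and the orbit continues. The second is the *Devron property*, named by Glick [Gli15]: data that are highly singular in the past become highly singular again after a predictable number of steps.

The Devron property was found by Schwartz for axis-aligned polygons under the pentagram map [Sch], see also [Yao]. Glick established it for the octahedron recurrence, for $Y$-systems and for several other maps. Affolter, de Tilière and Melotti proved it for the dSKP recurrence with constant layers or constant diagonals [AdTM1], and applied this to nine geometric systems [AdTM2]. Each of these results treats a particular family of singular data. The property is expected to be a general feature of integrability, but no criterion was available to tell which singularities recur and which are confined. The purpose of this paper is to give such a criterion for all dimer integrable systems.

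Precise definitions are in Section 2. Consider a minimal bipartite graph $\Gamma$ on the torus, and the space $\mathcal X$ of its nonzero complex edge weights $K$ modulo gauge [GK]. The *characteristic polynomial* $P_K=\det K$ is a Laurent polynomial in two variables. Its Newton polygon $N$ depends only on $\Gamma$, and we denote the lattice lengths of its sides by $m_1,\dots,m_n$.

A sequence of local moves leading from $\Gamma$ back to $\Gamma$ defines a birational map $\varphi$ of $\mathcal X$ preserving $P_K$, called a *cluster modular transformation*. Domino shuffling is an example. The map $\varphi$ has a *displacement* $\delta\in\mathbb Z^n$ with $\sum_\rho\delta_\rho=0$, and every such vector occurs [FM, GI].

We say that $k\in\mathbb Z$ is a *regular time* for $K$ if the rational map $\varphi^k$ is defined at $K$, with value in $\mathcal X$. The intermediate iterates may be singular. We call $K$ *confined* if its regular times are unbounded in both directions.

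Suppose that $N=N_1+N_2$ is a Minkowski sum of lattice polygons or segments, and let $m_\rho(N_i)$ be the lattice length of the $\rho$-th side of $N_i$, possibly zero. Define the *drift*, the *mixed area* and a rounding term by

$$
v(N_1)=\sum_\rho \delta_\rho\frac{m_\rho(N_1)}{m_\rho},\qquad I=\mathrm{Area}(N)-\mathrm{Area}(N_1)-\mathrm{Area}(N_2),\qquad \varepsilon=\sum_\rho\frac{m_\rho(N_1)\,m_\rho(N_2)}{m_\rho}.
$$

The drift of a factor of $P_K$ is that of its Newton polygon. Drift is additive, and $v(N)=0$.

In Theorems 1.1 and 1.3 and Corollary 1.2 we assume that $N$ has an interior lattice point. Otherwise $\varphi$ has finite order [GI].

**Theorem 1.1.** *There is an integer $L$, depending only on $\varphi$, such that the following holds for every $K\in\mathcal X$.*

1. *If every irreducible factor of $P_K$ has drift zero, then any $L$ consecutive integers contain a regular time.*
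2. *Otherwise, write $P_K=P_1P_2$ with coprime factors, whose Newton polygons $N_1,N_2$ have nonzero drift. Then any two regular times satisfy*
$$
|k-k'|\le \frac{I+\varepsilon}{|v(N_1)|}.
$$

*At every regular time, $\varphi^k$ is a local isomorphism at $K$.*

No genericity is assumed. In particular, all singularities on an irreducible spectral curve are confined. The Devron property follows in a general form.

**Corollary 1.2.** *There is an integer $L'$, depending only on $\varphi$, with the following property. If none of $-1,\dots,-L'$ is a regular time for $K$, then no $k$ with $|k|>L'$ is a regular time. Thus an unconfined singularity in the past forces one in the future within bounded time, and conversely.*

We then show that the second case occurs whenever the polygon allows it.

**Theorem 1.3.** *The map $\varphi$ has an unconfined point if and only if $N$ has a lattice Minkowski summand of nonzero drift.*

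This comes from Theorem 5.2, which constructs weights with a prescribed factorization and lists their regular times exactly.

**Example 1.4.** If $N$ is a quadrilateral with primitive sides, no two of them parallel, then $N$ has no proper summand and every point is confined. Next, consider the square lattice with periods $(m,m)$ and $(m,-m)$, and let $\varphi$ be two rounds of domino shuffling. Then $P_K$ has bidegree $(m,m)$, and $K$ is unconfined exactly when $P_K$ has a factor of bidegree $(\alpha,\beta)$ with $\alpha\ne\beta$. The longest finite lifetime is $m^3/4+O(m^2)$ iterations of $\varphi$, see Section 5.3.

We next turn to the dSKP recurrence. It is the relation

$$
\frac{(x_{-e_3}-x_{e_2})(x_{-e_1}-x_{e_3})(x_{-e_2}-x_{e_1})}{(x_{e_2}-x_{-e_1})(x_{e_3}-x_{-e_2})(x_{e_1}-x_{-e_3})}=-1
$$

imposed on the octahedra of the lattice $\{(i,j,k)\in\mathbb Z^3: i+j+k\text{ even}\}$. Place initial data $a_{i,j}$ at heights $0$ and $1$, and view them as weights on the faces of the square lattice. Give each edge the weight $K_{wb}=a_f-a_{f'}$, where $f,f'$ are the faces to the right and to the left of $(w,b)$. By [AdTM1, Proposition 3.2 and Theorem 3.4],

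$$
x(i,j,k)=\Big(\prod_f a_f\Big)\frac{Z(A,a^{-1})}{Z(A,a)},\qquad Z(A,a)=\pm\det K|_A. \tag{1.1}
$$

Here $A$ is the Aztec diamond of size $\max(k-1,-k)$ centered at the face $(i,j)$, and the product is over the faces adjacent to $A$. Negative heights are obtained by symmetry.

**Theorem 1.5.** *Let $\Lambda\subset\{(i,j):i+j\text{ even}\}$ be a lattice of rank two. There is an integer $L$ such that the following holds for all $\Lambda$-periodic data $a:\mathbb Z^2\to\mathbb C^*$ taking distinct values on adjacent faces.*

1. *If the Newton polygon of every irreducible factor of $P_K$ is homothetic to $N$, then any $L$ consecutive heights contain two consecutive ones on which all denominators in (1.1) are nonzero.*
2. *Otherwise, the numerator and the denominator of (1.1) both vanish whenever $|k|>L$.*

Our last application concerns the pentagram map $T$ on twisted $n$-gons. For $S\subset\mathbb Z/n\mathbb Z$, let $X_S$ be the set of polygons whose vertices $A_{i-2},A_i,A_{i+2}$ are collinear for all $i\in S$. Glick settled generic confinement on $X_S$ for odd $n$. The following is the first assertion of his conjecture for even $n$ [Gli13, Conjecture 4.9].

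**Corollary 1.6.** *Let $n$ be even. If $S$ contains neither all even nor all odd residues, then singularity confinement holds generically on $X_S$.*

The idea of the proofs is the following. The cokernel of $K$ is a sheaf on the spectral curve, and $\varphi$ twists it by a divisor at infinity. We show that regular times are detected by the vanishing of the cohomology of the twisted sheaf. If the divisor has degree zero on every component of the curve, the orbit comes from an algebraic group, and it recurs. If not, degree passes from one part of the curve to the other at constant speed, and there is only room for $I$ units of it.

The spectral transform is due to Kenyon and Okounkov [KO], who proved its injectivity for positive weights using filtrations at infinity. Fock [Foc] proved its birationality and identified the moves with translations of the Jacobian. The extension of the cokernel to a toric compactification, and the description of $\varphi$ as a twist, appear in [TWZ, GI, GGK]. We reprove what we need from these works, because we need it for all weights. The range of degrees allowed on a nodal curve goes back to Beauville [Bea], and Izosimov [Izo] used such conditions to stratify matrix polynomials with reducible spectral curve. The new ingredients are the inverse spectral theorem for arbitrary curves, the characterization of regular times, and their consequences for the dynamics.

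Let us also state what is not proved here. The constant $L$ is not effective, so we do not obtain the bound on confinement times in the second assertion of Glick's conjecture. Special families, such as the Dodgson data of [AdTM1], can die earlier than the bound of Theorem 1.1, and we do not rederive the finer results known for them.

### Plan of the paper

Section 2 recalls minimal graphs and their moves. In Section 3 we prove the inverse spectral theorem and characterize regular times. Section 4 contains the proofs of Theorem 1.1 and Corollary 1.2, and Section 5 that of Theorem 1.3. The dSKP recurrence and the pentagram map are treated in Section 6.

## 2. Dimer dynamics and zig-zag paths

In Section 2.1 we recall the combinatorics of minimal graphs, and in Section 2.2 we describe the dynamics in terms of linear algebra. Section 2.3 introduces colorings of zig-zag paths.

### 2.1. Minimal graphs

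Let $\Gamma$ be a bipartite graph on the torus whose faces are discs. Let $\tilde\Gamma$ be its lift to the plane, with deck group $\mathbb Z^2$.

A *zig-zag path*, or simply a *path*, turns maximally left at white vertices and maximally right at black ones. We draw it through the midpoints of its edges, so that its white vertices lie on one side and its black vertices on the other. Each edge belongs to two paths, which traverse it in opposite directions and cross there. The paths cut the plane into regions, one for each vertex and one for each face.

The graph is *minimal* if, in $\tilde\Gamma$, no path is closed or meets itself, and no two paths meet twice in the same order. We always assume this. Group the paths $\alpha$ of $\Gamma$ according to their homology class $[\alpha]$ into families $\rho=1,\dots,n$, ordered cyclically by direction. Let $m_\rho$ be the size of the family $\rho$. We use three standard facts, labelled (Z1)–(Z3), for which we refer to [GK, Theorems 3.3 and 3.12] and [Gul, IU, BCdT].

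**(Z1)** The classes $[\alpha]$ are primitive, and paths of the same family are disjoint.

**(Z2)** Attach to each edge the arc of the unit circle that runs from the direction of the path traversing it from black to white to the direction of the other path. For a suitable orientation of the circle, the arcs of the edges around any vertex tile the circle. In particular, the paths through a vertex belong to distinct families.

Label the lifts of the family $\rho$ as $(\rho,j)$, $j\in\mathbb Z$, in order, with $(\rho,j+1)$ on the white side of $(\rho,j)$. For a vertex or face $y$ lying between $(\rho,j)$ and $(\rho,j+1)$, set $d_\rho(y)=j$. This defines the *discrete Abel map* $d$, with values in $\mathbb Z^n$ [Foc].

Let $e_\rho$ be the unit vectors. If a path of the family $\rho$ separates a face $f$ from one of its vertices, white or black, then respectively

$$
d(w)=d(f)+e_\rho,\qquad d(b)=d(f)-e_\rho. \tag{2.1}
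$$

For an edge $wb$ on paths of the families $\rho,\sigma$, we get $d(w)=d(b)+e_\rho+e_\sigma$. Write $\deg p=\sum_\rho p_\rho$. The degree of $d(f)$ does not depend on the face, and we choose the labels so that it is $0$. There are primitive linear forms $u_\rho$ on $\mathbb Z^2$ such that $d_\rho(y+\gamma)=d_\rho(y)+m_\rho u_\rho(\gamma)$.

**(Z3)** The convex hull of the homology classes of perfect matchings is a polygon $N$ with $n$ sides. Its $\rho$-th side has outer normal $u_\rho$ and consists of $m_\rho$ copies of the class of the family $\rho$. Each vertex of $N$ is the class of exactly one matching.

### 2.2. Weights and moves

A *weight* assigns a number $K_{wb}\in\mathbb C^*$ to each edge of $\Gamma$. Kasteleyn signs are included in $K$. Weights modulo gauge form the algebraic torus $\mathcal X=H^1(\Gamma,\mathbb C^*)$. The *face weight* $y_f$ is the alternating product of $K$ around $f$, multiplied by $(-1)^{\ell+1}$ if $f$ has degree $2\ell$.

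Let $R=\mathbb C[\mathbb Z^2]$, with monomials $z^\gamma$. The vector spaces $B$ and $W$ spanned by the black and the white vertices of $\tilde\Gamma$ are free $R$-modules. Define

$$
K:B\to W,\quad b\mapsto\sum_{w\sim b}K_{wb}\,w,\qquad M_K=W/KB,\qquad P_K=\det K.
$$

By (Z3), the Newton polygon of $P_K$ is $N$ for every weight.

Each black vertex is thus a linear relation among its white neighbors. The local moves of [GK] act on these relations as follows, see [AGPR].

1. Contracting a black vertex of degree two uses its relation to identify its two neighbors up to a scalar.
2. Contracting a white vertex of degree two eliminates it from the two relations in which it appears.
3. The *spider move* replaces two relations, on $(w_1,w_2,w_4)$ and $(w_2,w_3,w_4)$, by their combinations involving $(w_1,w_2,w_3)$ and $(w_1,w_3,w_4)$. The new weights are all nonzero exactly when the square face has $y_f\ne-1$.

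These moves and their inverses preserve minimality. They alter paths only locally, so the labels $(\rho,j)$ can be carried along.

A *cluster modular transformation* is a sequence of moves followed by an isotopy taking the final graph onto $\Gamma$. It defines a birational map $\varphi$ of $\mathcal X$. A lift of the isotopy takes the path $(\rho,j+\delta_\rho)$ of the final graph to the path $(\rho,j)$ of $\tilde\Gamma$. The vector $\delta$ has degree zero, and it is the *displacement* of $\varphi$. Changing the lift adds $(m_\rho u_\rho(\gamma))_\rho$ to $\delta$, which does not affect drifts.

### 2.3. Colorings

A *coloring of type* $(N_1,N_2)$ is a partition of the paths of $\Gamma$ into red and blue ones, both colors being used, with $m_\rho(N_1)$ red paths in the family $\rho$. The classes of each color then sum to zero.

The *red height* is the function $r:\mathbb Z^n\to\mathbb Z$ such that $r(0)=0$, and $r(p)-r(p-e_\rho)$ is $1$ if the path $(\rho,p_\rho)$ is red and $0$ otherwise. We write $r(y)=r(d(y))$. This function is periodic on $\tilde\Gamma$, because the red classes sum to zero.

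Among any $q$ consecutive paths of the family $\rho$, the number of red ones differs from $q\,m_\rho(N_1)/m_\rho$ by at most $m_\rho(N_1)m_\rho(N_2)/m_\rho$. Hence

$$
|r(p+k\delta)-r(p)-k\,v(N_1)|\le\varepsilon. \tag{2.2}
$$

## 3. Spectral sheaves and regular times

We extend $M_K$ to a family of sheaves on the spectral curve in Section 3.1, and prove a vanishing theorem in Section 3.2. Section 3.3 shows that this vanishing characterizes the modules $M_K$. The result is applied to the dynamics in Section 3.4.

### 3.1. Construction

Let $R_\rho\subset R$ be spanned by the monomials with $u_\rho(\gamma)\le0$, and let $s_\rho$ be a monomial with $u_\rho(\gamma)=-1$. The charts $\operatorname{Spec}R_\rho$ glue to a smooth surface $Y$, with boundary divisors $D_\rho=\{s_\rho=0\}$. It is the projective toric surface of $N$ with its torus-fixed points removed.

The *spectral curve* $C\subset Y$ is the closure of the divisor of $P_K$, multiplicities included. It is projective, since the vertex coefficients of $P_K$ are nonzero. If $P_K=P_1P_2$, the corresponding curves satisfy $C_i\cdot D_\rho=m_\rho(N_i)$ and $C_1\cdot C_2=I$.

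For a black vertex, let $d^+_\rho(b)$ be the maximum of $d_\rho$ over its neighbors. Set

$$
W^j_\rho=\langle w: d_\rho(w)\le j\rangle,\qquad B^j_\rho=\langle b: d^+_\rho(b)\le j\rangle.
$$

These are free $R_\rho$-modules. Let $M^j_\rho$ be the image of $W^j_\rho$ in $M=M_K$.

**Lemma 3.1.** *For every weight, the following hold.*

1. *The map $K:B^j_\rho\to W^j_\rho$ has cokernel $M^j_\rho$, and its determinant is a local equation of $C$.*
2. *The space $M^j_\rho/M^{j-1}_\rho$ is a line, spanned by any white vertex of the path $\alpha=(\rho,j)$. The monomial $z^{[\alpha]}$ acts on it by a scalar $t_\alpha$, which is up to sign the alternating product of $K$ along $\alpha$. The $t_\alpha$ are the roots of the part of $P_K$ supported on the $\rho$-th side of $N$.*

*Proof.* Call an edge $wb$ *tight* if $d_\rho(w)=d^+_\rho(b)$. If $b$ lies on a path of the family $\rho$, its tight edges are the two on that path. Otherwise all its edges are tight.

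Choose a direction very close to that of the family $\rho$. By (Z2), the edges whose arc contains this direction form a perfect matching, and they are all tight. Take bases of $B^j_\rho$ and $W^j_\rho$ consisting of vertices whose level lies in $(j-m_\rho,j]$. The term of the determinant given by our matching is then not divisible by $s_\rho$. By (Z3), the determinant is therefore a local equation of $C$. Its reduction modulo $s_\rho$ is, up to a monomial, the side polynomial of $P_K$. This is a Laurent polynomial in $t=z^{[\alpha]}$ with exactly $m_\rho$ roots in $\mathbb C^*$.

Modulo $s_\rho$ the matrix is block triangular, with diagonal blocks

$$
K^i:B^i_\rho/B^{i-1}_\rho\to W^i_\rho/W^{i-1}_\rho,\qquad j-m_\rho<i\le j.
$$

These blocks involve only tight edges, and the matching shows that they are square. In $K^i$, the black vertices of $\alpha=(\rho,i)$ are joined only to white vertices of $\alpha$. So $K^i$ is again block triangular. One of its two blocks is the cycle $\alpha$, whose determinant is a unit times $t-t_\alpha$. These factors account for all $m_\rho$ roots, so the other block is invertible over $\mathbb C[t^{\pm1}]$.

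Thus every $K^i$ is injective, and its cokernel is that of the cycle $\alpha$. This is a line spanned by any white vertex of $\alpha$. Injectivity gives $KB\cap W^j_\rho=KB^j_\rho$, and both statements follow. $\square$

**Definition 3.2.** A *filtered module* is an $R$-module $M$ together with, for each $\rho$, an increasing sequence of finitely generated $R_\rho$-submodules $M^j_\rho$ with union $M$, such that

$$
s_\rho M^j_\rho=M^{j-m_\rho}_\rho,\qquad \dim M^j_\rho/M^{j-1}_\rho=1.
$$

For $p\in\mathbb Z^n$, the modules $M^{p_\rho}_\rho$ glue to a coherent sheaf $F(p)$ on $Y$, and we require its support to be projective. The filtered module is *admissible* if $F(d(f))$ is *acyclic* for every face $f$, meaning that $H^0=H^1=0$. The *shift* $M[q]$ is defined by $M[q]^j_\rho=M^{j+q_\rho}_\rho$.

Translating $f$ does not change $F(d(f))$ up to isomorphism, so admissibility is a finite set of conditions. Note also that $F(p+m_\rho e_\rho)=F(p)\otimes\mathcal O(D_\rho)$.

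By Lemma 3.1, $M_K$ is a filtered module. Its sheaves $F_K(p)$ are locally cokernels of injective square matrices. Hence they are pure of dimension one, they are $\mathcal O_C$-modules with support cycle $C$, and they form flat families over $\mathcal X$.

**Example 3.3.** Let $C\subset Y$ be a reduced projective curve meeting each $D_\rho$ transversally at $m_\rho$ points, and label these points by the paths of the family $\rho$. Let $\langle p\rangle$ be the divisor such that $\langle0\rangle=0$ and $\langle p\rangle-\langle p-e_\rho\rangle$ is the point labelled $(\rho,p_\rho)$. Every line bundle $\mathcal E$ on $C$ then defines a filtered module, with $F(p)=\mathcal E(\langle p\rangle)$.

### 3.2. Vanishing at the faces

**Proposition 3.4.** *For every weight $K$, the module $M_K$ is admissible.*

*Proof.* Let $f$ be a face and $p=d(f)$. Since the torus $\operatorname{Spec}R$ is affine, $H^0(F(p))$ and $H^1(F(p))$ are the kernel and the cokernel of

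$$
M\longrightarrow\bigoplus_\rho M/M^{p_\rho}_\rho.
$$

We first show that $H^1=0$. Let $\ell_\rho$ be linear forms on $M$, vanishing on $M^{p_\rho}_\rho$, with $\sum_\rho\ell_\rho=0$. We must prove that they are all zero.

Let $j_\rho>p_\rho$ be the least index with $\ell_\rho(M^{j_\rho}_\rho)\neq0$, and set $j_\rho=\infty$ if $\ell_\rho=0$. Then $\ell_\rho(w)=0$ when $d_\rho(w)<j_\rho$. By Lemma 3.1, $\ell_\rho(w)\ne0$ for every white vertex of the path $(\rho,j_\rho)$.

Call a vertex or face *good* if $d_\rho<j_\rho$ for all $\rho$. The face $f$ is good. Suppose that a good face has a white vertex $w$ that is not good. By (2.1), $w$ lies on a path $(\rho,j_\rho)$ and satisfies $d_\sigma(w)<j_\sigma$ for $\sigma\ne\rho$. Then $\sum_\sigma\ell_\sigma(w)=\ell_\rho(w)\ne0$, a contradiction.

So the white vertices of a good face are good. By (2.1), the faces around a good white vertex are good. By connectedness all white vertices are good, which forces $j_\rho=\infty$ for all $\rho$.

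We deduce $H^0=0$ by duality. On a smooth compactification of $Y$, Serre duality gives $H^0(F(p))^*=H^1(F')$, where $F'=\mathcal Ext^1(F(p),\omega_Y)$. On the chart $\rho$, identify $\omega_Y$ with $s_\rho R_\rho$. Then $\operatorname{Hom}(B^j_\rho,s_\rho R_\rho)$ is the span of the black vertices with $d^+_\rho(b)>j$, with the opposite action of translations.

By Lemma 3.1(1), $F'$ is given on this chart by the image of this span, for $j=p_\rho$, in the cokernel of the transpose of $K$. The vertices in question are those with $d_\rho(b)>j$, together with the black vertices of the path $(\rho,j+1)$. Apply Lemma 3.1(2) with black and white exchanged. It shows that this image is the span of all black vertices with $d_\rho(b)\ge j$.

Exchanging black and white replaces $d$ by $-d$. So $F'$ is the sheaf attached to the face $f$ for the exchanged graph, and $H^1(F')=0$ by the first part. $\square$

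In particular, $\chi(F_K(p))=\deg p$ for all $p$.

### 3.3. The inverse spectral theorem

**Theorem 3.5.** *The map $K\mapsto M_K$ is a bijection from $\mathcal X$ onto the set of isomorphism classes of admissible filtered modules.*

*Proof.* Let $M$ be admissible. If $p\ge d(f)$ coordinatewise for some face $f$, then $H^1(F(p))=0$ and $h^0(F(p))=\deg p$. So for each white vertex, $H^0(F(d(w)))$ is spanned by one element $\psi_w\in M$. We choose these elements compatibly with translations.

If $w$ lies on the path $(\rho,j)$, then $\psi_w\notin M^{j-1}_\rho$. Indeed, $\psi_w$ would otherwise be a section of $F(d(w)-e_\rho)$, and $d(w)-e_\rho$ is the value of $d$ at a face.

Let $b$ be a black vertex of degree $\ell$. Denote its neighbors by $w_i$ and the families of its paths by $\rho_i$, for $i\in\mathbb Z/\ell\mathbb Z$, so that $d(w_i)=d(b)+e_{\rho_i}+e_{\rho_{i+1}}$. Set $q=d(b)+\sum_ie_{\rho_i}$. The $\ell$ elements $\psi_{w_i}$ lie in $H^0(F(q))$, which has dimension $\ell-1$.

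Consider their images in $F(q)/F(d(b))\cong\mathbb C^\ell$. The image of $\psi_{w_i}$ is nonzero exactly in the coordinates $i$ and $i+1$. So any $\ell-1$ of them are independent. They therefore satisfy a relation $\sum_iK_{w_ib}\psi_{w_i}=0$, unique up to a scalar, with all coefficients nonzero.

This defines a point of $\mathcal X$ that depends only on the isomorphism class of $M$. If $M$ comes from a weight, we may take for $\psi_w$ the class of $w$, and we recover that weight.

It remains to see that $w\mapsto\psi_w$ defines an isomorphism $M_K\to M$. This map respects the filtrations and is bijective on each graded line. So $F_K(p)\to F(p)$ is an isomorphism modulo each $s_\rho$. By Nakayama's lemma, and since $s_\rho$ acts injectively on $M$, its kernel and cokernel vanish near the boundary.

Their supports are then projective subsets of an affine torus, hence finite. The kernel vanishes because $F_K(p)$ is pure. The cokernel vanishes because both sheaves have Euler characteristic $\deg p$. $\square$

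For $q\in\mathbb Z^n$ of degree zero, define

$$
\mathcal X_q=\{K\in\mathcal X: M_K[q]\text{ is admissible}\}.
$$

This set is open by semicontinuity. For $K\in\mathcal X_q$, let $\Psi_q(K)$ be the weight whose module is $M_K[q]$. It has the same spectral curve as $K$.

The spaces of sections used in the proof above form vector bundles over $\mathcal X_q$, by cohomology and base change. So $\Psi_q$ is a morphism. By Theorem 3.5, it is an isomorphism $\mathcal X_q\to\mathcal X_{-q}$ with inverse $\Psi_{-q}$.

### 3.4. Regular times

**Lemma 3.6.** *If all the moves that make up $\varphi^k$ are defined at $K$, then $M_{\varphi^k(K)}\cong M_K[k\delta]$.*

*Proof.* It suffices to check that each move preserves the filtered module, since the final isotopy produces the shift. Each move clearly preserves $M_K$. The spider move preserves the white vertices and their values of $d$. Move 1 identifies two white vertices with the same value of $d$.

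In move 2, let $w$ be the eliminated vertex, with neighbors $b_1,b_2$, and fix $\rho$. We claim that one of its two edges is tight. If $w$ lies on a path of the family $\rho$, both are. Otherwise, (Z2) for the contracted graph shows that one of $b_1,b_2$ lies on no such path, and its edges are tight. The relation at the black end of a tight edge expresses $w$ through vertices with $d_\rho\le d_\rho(w)$. So removing $w$ from the generators does not change any $M^j_\rho$. $\square$

To detect all regular times, we need to know that reducible curves are rare. Suppose that $P_K=P_1P_2$, with neither factor a monomial. Distributing the roots $t_\alpha$ between the two factors gives a coloring.

On each side, the polynomial $P_1$ restricts to a monomial times $\prod(1-z^{[\alpha]}/t_\alpha)$, the product being over the red paths of that family. Comparing vertex coefficients once around $N_1$ gives

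$$
\prod_{\alpha\text{ red}}(-t_\alpha)=1. \tag{3.1}
$$

Call an edge *mixed* if its two paths have different colors. Mixed edges exist because $\Gamma$ is connected. The cycle $\sum_{\alpha\text{ red}}\alpha$ has coefficient $\pm1$ on mixed edges and $0$ on the others. So it is a primitive element of $H_1(\Gamma,\mathbb Z)$, and (3.1) defines an irreducible hypersurface of $\mathcal X$.

**Lemma 3.7.** *Suppose that $N$ has an interior lattice point. The weights for which $P_K$ is not irreducible form a closed set of codimension at least two.*

*Proof.* This set is closed, and it is contained in the finitely many hypersurfaces (3.1). It suffices to find a weight with irreducible curve on each of them.

Fix a coloring. Choose distinct numbers $t_\alpha\in\mathbb C^*$ satisfying (3.1) and its blue analogue. There is a polynomial $P$ with Newton polygon $N$ having these side roots. Let $\gamma$ be an interior lattice point, and let $C$ be the curve of $P+\lambda z^\gamma$ for generic $\lambda$.

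The curve $C$ is smooth in the torus by Sard's theorem, and smooth at the boundary because the side roots are simple. It is connected, being an ample divisor on the toric surface of $N$. So it is irreducible.

A generic line bundle on $C$ with $\chi=0$ is acyclic, and so is any given twist of it of degree zero. By Example 3.3 it defines an admissible module. Theorem 3.5 gives a weight with curve $C$ and with the prescribed numbers $t_\alpha$. $\square$

**Theorem 3.8.** *If $K\in\mathcal X_{k\delta}$, then $k$ is a regular time for $K$, and $\varphi^k$ is a local isomorphism at $K$. If $N$ has an interior lattice point, then conversely $K\in\mathcal X_{k\delta}$ for every regular time $k$.*

*Proof.* By Lemma 3.6 and Theorem 3.5, the maps $\varphi^k$ and $\Psi_{k\delta}$ agree on a dense open set. This gives the first statement.

Suppose that $k$ is regular for $K$ but $K\notin\mathcal X_{k\delta}$. In a flat family with $\chi=0$, the locus where cohomology does not vanish is locally the zero set of a determinant. So the complement of $\mathcal X_{k\delta}$ has pure codimension one. Regularity at time $k$ is an open condition. By Lemma 3.7, we may therefore move $K$ within this complement and assume that its curve $C$ is reduced and irreducible.

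Take a germ of a smooth curve $K_t$ with $K_0=K$, such that all the moves are defined for $t\ne0$. For a face $f$, consider the flat families

$$
F_{K_t}(d(f)+k\delta)\qquad\text{and}\qquad F_{\varphi^k(K_t)}(d(f)).
$$

They are isomorphic for $t\neq0$ by Lemma 3.6. By semicontinuity there is a nonzero homomorphism between them at $t=0$.

At $t=0$ both sheaves are torsion free of rank one on $C$, with $\chi=0$. The homomorphism is therefore injective, and then bijective. The second sheaf is acyclic by Proposition 3.4, hence so is the first. As $f$ is arbitrary, $K\in\mathcal X_{k\delta}$, a contradiction. $\square$

## 4. Confinement and Devron property

We treat the two cases of Theorem 1.1 separately. The two propositions below hold for every $N$ and for every vector $\delta$ of degree zero.

### 4.1. Finite lifetime

**Proposition 4.1.** *Suppose that $P_K=P_1P_2$, with coprime factors that are not monomials. There are a coloring of type $(N_1,N_2)$ and an integer $c$ such that*

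$$
F_K(p)\text{ is acyclic}\quad\Longrightarrow\quad c\le r(p)\le c+I.
$$

*Proof.* Let $\bar M$ be the quotient of $M_K$ by the kernel of multiplication by $P_2$. Let $\bar M^j_\rho$ be the images of the filtrations, and $G(p)$ the corresponding quotient of $F(p)$. Since the factors are coprime, $G(p)$ has support cycle $C_1$. Multiplication by the equation of $C_2$ gives an injection

$$
G(p)\otimes\mathcal O(-C_2)\hookrightarrow F(p).
$$

Suppose that $F(p)$ is acyclic. Its quotient $G(p)$ has no $H^1$, so $\chi(G(p))\ge0$. The subsheaf above has no $H^0$, so $\chi(G(p))-C_1\cdot C_2\le0$. Thus $0\le\chi(G(p))\le I$.

Each space $\bar M^j_\rho/\bar M^{j-1}_\rho$ has dimension $0$ or $1$, and this dimension is $m_\rho$-periodic in $j$. Color the path $(\rho,j)$ red if it is $1$. The sum of these dimensions over a period is $C_1\cdot D_\rho=m_\rho(N_1)$, so the coloring has the required type. By construction, $\chi(G(p))=r(p)-c$ for some constant $c$. $\square$

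### 4.2. Recurrence

**Proposition 4.2.** *There is an integer $L$, depending only on $\Gamma$ and $\delta$, with the following property. If all irreducible factors of $P_K$ have drift zero, then any $L$ consecutive integers contain some $k$ with $K\in\mathcal X_{k\delta}$.*

*Proof.* Let $\mu$ be a positive common multiple of the $m_\rho$, and set

$$
\Xi=\mathcal O\Big(\sum_\rho\frac{\mu\delta_\rho}{m_\rho}D_\rho\Big)\Big|_C.
$$

Then $F(p+k\mu\delta)=F(p)\otimes\Xi^k$. On an irreducible component of $C$ with Newton polygon $N'$, the degree of $\Xi$ is $\mu\,v(N')=0$. So $\Xi$ belongs to the algebraic group $\operatorname{Pic}^0(C)$. This holds also for non-reduced $C$ [BLR, §9.2, Corollary 13].

Consider the line bundles $\Xi'\in\operatorname{Pic}^0(C)$ such that all the sheaves $F(d(f))\otimes\Xi'$ are acyclic. They form a Zariski open set, which contains the identity by Proposition 3.4. The Zariski closure of $\{\Xi^k:k\ge1\}$ is a closed subsemigroup of an algebraic group, hence a subgroup. So some $\Xi^k$ with $k\ge1$ lies in this open set, which means that $K\in\mathcal X_{k\mu\delta}$.

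Let $\mathcal X^0$ be the set of weights whose factors all have drift zero. We have shown that the open sets $\mathcal X_{k\delta}$, $k\ge1$, cover $\mathcal X^0$. Since $\mathcal X$ is Noetherian, those with $1\le k\le L$ suffice, for some $L$. Enlarging $L$, the same holds with $-\delta$.

Finally, let $K\in\mathcal X^0\cap\mathcal X_{k\delta}$. The weight $\Psi_{k\delta}(K)$ is again in $\mathcal X^0$, and its module is $M_K[k\delta]$. Applying the covering property to it gives a next and a previous such time within distance $L$ of $k$. We conclude by induction, starting from $k=0$. $\square$

### 4.3. Proof of Theorem 1.1 and Corollary 1.2

By Theorem 3.8, the regular times are the integers $k$ with $K\in\mathcal X_{k\delta}$, and $\varphi^k$ is a local isomorphism at these times. Part 1 is then Proposition 4.2.

If an irreducible factor has nonzero drift, its full power in $P_K$ can serve as $P_1$, so a factorization as in part 2 exists. Fix a face $f$. For two regular times, Proposition 4.1 gives

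$$
|r(d(f)+k\delta)-r(d(f)+k'\delta)|\le I.
$$

By (2.2), this implies $|k-k'|\,|v(N_1)|\le I+\varepsilon$.

For the corollary, note that $N$ has finitely many summands up to translation. Choose $L'$ larger than $L$ and than all the bounds of part 2. The hypothesis excludes part 1, and part 2 applies with $k'=0$. $\square$

## 5. Exact lifetimes

We now construct weights for which Proposition 4.1 is the only obstruction to regularity. For this, the faces of $\Gamma$ must themselves fit in the allowed range of red heights. We prove that they always do in Section 5.1, and give the construction in Section 5.2.

### 5.1. Oscillation of the red height

**Lemma 5.1.** *For every coloring, $\max_f r(f)-\min_f r(f)\le I$, where $f$ runs over the faces of $\Gamma$.*

*Proof.* By (2.1), the two faces along an edge $wb$ have different red heights exactly when the edge is mixed. In that case their heights are $r(b)$ and $r(w)=r(b)+1$.

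Let $\Gamma_j$ be the subgraph formed by the mixed edges with $r(b)=j$. It is the boundary of the union of the faces with $r>j$, so all its degrees are even. It is nonempty for $\min_f r(f)\le j<\max_f r(f)$. Let $\theta_{wb}$ be the length of the arc in (Z2). For these values of $j$, define

$$
n_j=\frac1{2\pi}\sum_{wb\in\Gamma_j}(\pi-\theta_{wb}).
$$

It suffices to show that the $n_j$ are positive integers with sum $I$.

*Positivity.* Suppose that $\Gamma_j$ has $V$ vertices and $E$ edges. By (Z2), $\sum_{wb\in\Gamma_j}\theta_{wb}\le\pi V\le\pi E$. Equality would make $\Gamma_j$ a union of disjoint cycles containing every edge of $\Gamma$ at its vertices. Then $\Gamma$ would be a cycle, which is impossible as its faces are discs.

*Integrality.* The number $E$ is even, being the sum of the degrees of the white vertices. Let $\theta_\alpha\in[0,2\pi)$ be the direction of the path $\alpha$. Modulo $2\pi$,

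$$
\sum_{wb\in\Gamma_j}\theta_{wb}\equiv\pm\sum_\alpha c_\alpha\theta_\alpha,
$$

where $c_\alpha$ is the number of edges of $\Gamma_j$ that $\alpha$ traverses from black to white, minus the number it traverses from white to black.

Along a blue path, $r(w)-r(b)$ is $1$ on mixed edges and $0$ on the others. So $c_\alpha$ is the number of steps of $r$ from $j$ to $j+1$, minus the number of steps back. This is zero since $\alpha$ is closed on the torus. Exchanging red and blue only relabels the subgraphs $\Gamma_j$, so $c_\alpha=0$ for red paths too. Hence $n_j\in\mathbb Z$.

*Sum.* Let $\alpha$ be red and $\beta$ blue, with different directions. At a common edge, $\pi-\theta_{wb}$ is equal to

$$
\pm\big(\pi\operatorname{sgn}(\theta_\beta-\theta_\alpha)-(\theta_\beta-\theta_\alpha)\big),
$$

where the sign is that of the crossing, up to a global convention. The crossing signs add up to $[\alpha]\wedge[\beta]$. When we sum over $\alpha$ and $\beta$, the terms linear in the directions cancel, because the classes of each color sum to zero. Hence

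$$
\sum_jn_j=\pm\frac12\sum_{\alpha\text{ red},\ \beta\text{ blue}}\operatorname{sgn}(\theta_\beta-\theta_\alpha)\,[\alpha]\wedge[\beta]=\pm I.
$$

The last equality is the formula $\mathrm{Area}(N)=\frac12\sum_{\theta_\alpha<\theta_\beta}[\alpha]\wedge[\beta]$, applied to $N$, $N_1$ and $N_2$. Positivity shows that the sign is $+$. $\square$

### 5.2. Construction of Devron singularities

**Theorem 5.2.** *Suppose that $N$ has an interior lattice point. Let $N=N_1+N_2$, where each summand is two-dimensional or a primitive segment, and $v(N_1)\ne0$. Fix a coloring of this type, and an integer $c$ such that $c\le r(f)\le c+I$ for all faces; such a $c$ exists by Lemma 5.1. Then there is a weight $K$ whose regular times are exactly the integers $k$ such that*

$$
c\le r(d(f)+k\delta)\le c+I\qquad\text{for all faces }f.
$$

*Proof.* Let $C_1,C_2\subset Y$ be generic curves with Newton polygons $N_1,N_2$. They are smooth and irreducible, they meet the boundary transversally at distinct points, and they meet each other transversally at $I$ points of the torus. Label the boundary points of $C_1$ by the red paths, and those of $C_2$ by the blue paths.

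Consider the line bundles $\mathcal E$ on $C=C_1\cup C_2$ with $\chi(\mathcal E)=0$ and $\chi(\mathcal E|_{C_1})=-c$. They form an irreducible variety. Define $F(p)$ as in Example 3.3. If $\deg p=0$ and $j=r(p)-c$, the restrictions of $F(p)$ to $C_1$ and $C_2$ have Euler characteristics $j$ and $I-j$. If $j\notin[0,I]$, one of them is negative, and so $H^1(F(p))\ne0$.

Suppose that $0\le j\le I$. We recall why $F(p)$ is acyclic for generic $\mathcal E$, following [Bea]. Split the nodes into sets $S_1$ and $S_2$ of sizes $j$ and $I-j$. For generic restrictions $\mathcal E_i=F(p)|_{C_i}$, the bundle $\mathcal E_i(-S_i)$ is acyclic. So evaluation gives isomorphisms $H^0(\mathcal E_i)\cong\mathbb C^{S_i}$.

Let $\lambda_\nu\in\mathbb C^*$ be the gluing constants at the nodes. Then $H^0(F(p))$ is the kernel of the square system

$$
(\sigma_1,\sigma_2)\mapsto\big(\sigma_1(\nu)-\lambda_\nu\sigma_2(\nu)\big)_\nu,\qquad \sigma_i\in H^0(\mathcal E_i).
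$$

In its determinant, the coefficient of $\prod_{\nu\in S_2}\lambda_\nu$ is nonzero. So the kernel vanishes for generic gluing constants.

By (2.2), only finitely many $k$ satisfy the inequalities of the theorem, and $k=0$ is one of them. For generic $\mathcal E$, the module $M[k\delta]$ is therefore admissible exactly for these $k$. Theorems 3.5 and 3.8 conclude the proof. $\square$

The weights obtained in this way, taken at their first and at their last regular time, play the role of the two sets of a Devron pair in [Gli15].

*Proof of Theorem 1.3.* If no summand has nonzero drift, every point is confined by Theorem 1.1. Conversely, let $N=N_1+N_2$ with $v(N_1)=-v(N_2)\ne0$. If both summands are two-dimensional, Theorem 5.2 gives an unconfined point.

If one of them is a segment, its primitive subsegment $S$ also has nonzero drift, and we write $N=S+N'$. Theorem 5.2 applies unless $N'=\ell S'$, with $S'$ a primitive segment and $\ell\ge2$. In that case it applies to $N=S'+\big(S+(\ell-1)S'\big)$. $\square$

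### 5.3. The square lattice

Index the faces of the square lattice by $\mathbb Z^2$, and let the vertex $(\frac12,\frac12)$ be white. The zig-zag paths run between consecutive diagonals of faces and form four families. For $i+j+k$ even, set

$$
p(i,j,k)=\tfrac12(i+j+k,\ i-j-k,\ -i-j+k,\ -i+j-k). \tag{5.1}
$$

The Abel map of the face $(i,j)$ is $p(i,j,k)$, with $k\in\{0,1\}$. Two rounds of domino shuffling replace $k$ by $k+2$, so $\delta=(1,-1,1,-1)$.

For any period lattice, $N$ is a parallelogram, and a summand $N'$ has drift

$$
v(N')=2\Big(\frac{m_1(N')}{m_1}-\frac{m_2(N')}{m_2}\Big). \tag{5.2}
$$

It vanishes exactly when $N'$ is homothetic to $N$.

We can now justify Example 1.4. Take $N=[0,m]^2$ and $N_1=[0,\alpha]\times[0,\beta]$, with $D=|\alpha-\beta|\ge1$. Then

$$
|v(N_1)|=\frac{2D}m,\qquad I=\alpha(m-\beta)+\beta(m-\alpha)\le\frac{m^2+D^2}2,\qquad\varepsilon\le m.
$$

Theorem 1.1 bounds every finite lifetime by $m^3/4+O(m^2)$.

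For the lower bound, take $\beta=\lfloor m/2\rfloor$ and $\alpha=\beta+1$, so that $I=m^2/2+O(1)$. Any two faces have lifts separated by $O(m)$ paths, so $r$ varies by $O(m)$ on the faces. Theorem 5.2 and (2.2) then give a weight with $m^3/4-O(m^2)$ consecutive regular times, and finitely many in total.

## 6. The dSKP recurrence and the pentagram map

In Section 6.1 we identify the partition functions of [AdTM1] with determinants of cohomology, and prove Theorem 1.5. In Section 6.2 we give a combinatorial criterion for generic confinement, and prove Corollary 1.6.

### 6.1. Aztec diamonds

**Lemma 6.1.** *Let $K$ be any periodic weight on the square lattice, and let $A$ be the Aztec diamond of size $\max(k-1,-k)$ centered at $(i,j)$. Then $F_K(p(i,j,k))$ is acyclic if and only if $\det K|_A\ne0$.*

*Proof.* Let $p=p(i,j,k)$. The modules $B^{p_\rho}_\rho$ and $W^{p_\rho}_\rho$ define sheaves $\mathcal B$ and $\mathcal W$ on $Y$. Extend them by direct image to the projective toric surface, where they are sums of sheaves of torus-invariant divisors. Since $C$ avoids the fixed points, we have an exact sequence

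$$
0\to\mathcal B\xrightarrow{K}\mathcal W\to F_K(p)\to0.
$$

The Čech complexes of $\mathcal B$ and $\mathcal W$ split as direct sums over the vertices of $\tilde\Gamma$. For a vertex, let $J$ be the set of indices $\rho$ at which $d^+(b)-p$, resp. $d(w)-p$, is positive. By [CLS, Theorem 9.1.3], the vertex contributes a line to $H^0$ if $J$ is empty, to $H^2$ if $J=\{1,2,3,4\}$, and to $H^1$ if $J$ is $\{1,3\}$ or $\{2,4\}$. Otherwise it contributes nothing.

Let $\xi$ and $\eta$ be the sum and the difference of the coordinates of the vertex, measured from $(i,j)$. From (2.1) and (5.1) we obtain the integer vectors

$$
\begin{aligned}
d(w)-p&=\tfrac12(1-k+\xi,\ k+\eta,\ 1-k-\xi,\ k-\eta),\\
d^+(b)-p&=\tfrac12(2-k+\xi,\ 1+k+\eta,\ 2-k-\xi,\ 1+k-\eta).
\end{aligned}
$$

They have degrees $1$ and $3$, so $H^0$ and $H^2$ vanish. Taking parities into account, we find for both colors that

- $J=\{2,4\}$ if and only if $\max(|\xi|,|\eta|)\le k-1$,
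- $J=\{1,3\}$ if and only if $\max(|\xi|,|\eta|)\le-k$.

So $H^1(\mathcal B)$ and $H^1(\mathcal W)$ have as bases the black and the white vertices of $A$. All these vertices have the same set $J$, so the induced map is $K|_A$. Its kernel and cokernel are $H^0(F_K(p))$ and $H^1(F_K(p))$. $\square$

**Lemma 6.2.** *The data $a$ and $a^{-1}$ give characteristic polynomials with the same irreducible factors.*

*Proof.* Let $\zeta$ be a nontrivial character of the period lattice lying on the spectral curve of $a$. There is a nonzero function $\psi$ on white vertices, quasi-periodic with multiplier $\zeta$, such that $\sum_wK_{wb}\psi_w=0$ for all $b$. We also have $\sum_bK_{wb}=0$ for all $w$.

So there is a function $g$ on faces with $g_f-g_{f'}=(a_f-a_{f'})\psi_w$ across every edge $wb$. Since $\zeta$ is nontrivial, we can add a constant to make $g$ quasi-periodic with multiplier $\zeta$.

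For the faces around $w$, the number $\psi'_w=g_f-a_f\psi_w$ does not depend on $f$. Therefore

$$
(a_f^{-1}-a_{f'}^{-1})\,\psi'_w=g_f/a_f-g_{f'}/a_{f'}.
$$

Summing around black vertices shows that $\psi'$ satisfies the equations given by $a^{-1}$. If $\psi'$ were zero, then $\psi_w=g_f/a_f$ would be constant, which is impossible as $\zeta$ is nontrivial. So $\zeta$ lies on the curve of $a^{-1}$.

By symmetry, the two curves agree as sets away from one point, hence everywhere. $\square$

*Proof of Theorem 1.5.* Take $\delta=(1,-1,1,-1)$. By (5.2), the first case is the one where all drifts vanish. By Lemma 6.1, $K\in\mathcal X_{k\delta}$ means that all denominators at heights $2k$ and $2k+1$ are nonzero. So part 1 follows from Proposition 4.2.

In the second case, apply Proposition 4.1 to a coprime factorization with nonzero drift. By Proposition 3.4, $r(d(f))\in[c,c+I]$ for every face. By (2.2), $r(d(f)+k\delta)$ lies outside this interval once $|k|$ exceeds a bound depending only on $\Lambda$. The corresponding denominators vanish by Lemma 6.1. By Lemma 6.2 the same argument applies to $a^{-1}$, so the numerators vanish too. $\square$

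### 6.2. Generic singularities

**Proposition 6.3.** *Let $\Sigma$ be a proper subset of the faces of $\Gamma$. Suppose that no coloring has a red height that is constant on the faces outside $\Sigma$. Then a generic weight with $y_f=-1$ for all $f\in\Sigma$ is confined, for every $\varphi$.*

*Proof.* The only relation among face boundaries in $H_1(\Gamma,\mathbb Z)$ is that they sum to zero. The boundaries of the faces of $\Sigma$ are part of a basis, so the weights in question form a coset of a subtorus.

The cycle $\sum_{\alpha\text{ red}}\alpha$ is, up to sign, the boundary of the $2$-chain $\sum_fr(f)\,f$. Hence the left-hand side of (3.1) is constant on our coset only if $r$ is constant outside $\Sigma$. By assumption, a generic point of the coset satisfies none of the equations (3.1).

Its characteristic polynomial is then irreducible, and has drift $v(N)=0$. We conclude by Proposition 4.2 and the first part of Theorem 3.8. $\square$

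*Proof of Corollary 1.6.* Twisted $n$-gons have coordinates $x_1,\dots,x_{2n}$, and $T^2$ preserves the two products $\prod x_{2i}$ and $\prod x_{2i+1}$ [Sch]. Their $y$-parameters are $y_j=-(x_jx_{j+1})^{\pm1}$, with alternating exponents, and $X_S$ is defined by $y_{2i}=-1$ for $i\in S$ [Gli13].

By [Gli11, GSTV], the $y_j$ are the face weights of the square lattice in which the face $(i,j)$ has label $i+3j$ modulo $2n$. The map $T^2$ acts on them as two rounds of domino shuffling. Let $\Sigma$ be the set of faces with label in $2S$.

Since $n$ is even, this graph has two zig-zag paths in the directions $\pm(1,-1)$, and four in the directions $\pm(1,1)$. The latter separate the four classes of labels modulo $4$.

In any coloring, the first two paths have the same color, because the classes of each color sum to zero. So the red height is a nonconstant function of the label modulo $4$. By assumption, the complement of $\Sigma$ meets all four classes. Thus Proposition 6.3 applies.

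For a generic polygon in $X_S$, there are therefore arbitrarily large $k$ such that all the functions $y_j\circ T^{2k}$ are regular and nonzero at that polygon. Each $x_j^n$ is, up to sign, a monomial in the $y$-parameters times one of the two conserved products. So $(x_j\circ T^{2k})^n$ is regular and nonzero there. The same then holds for $x_j\circ T^{2k}$, because the space of coordinates is smooth. Hence $T^{2k}$ is defined at a generic point of $X_S$. $\square$
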